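\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of uniqueness in inverse scattering at fixed energy for massive charged Dirac fields in de Sitter-Reissner-Nordstr\"{o}m black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gobin proved that the mass, the charge and the cosmological constant of a de Sitter-Reissner-Nordstr\"om black hole are determined by either reflection coefficient of a massive charged Dirac field, given at one energy and for a set $\cL$ of angular momenta with $\sum_{n\in\cL}\frac1n=\infty$. We give a short proof of this theorem. The radial equation is restricted to an invariant plane, and two applications of Gronwall's inequality then replace the whole asymptotic analysis of the Jost functions. No special function is used, and the potentials need only be continuous and satisfy integrability conditions at the horizons.
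\end{abstract}

\section{Introduction and statement of the main result}

The classical black hole solutions of General Relativity depend on very few parameters, and one would like to read these parameters from the way a black hole scatters waves. For massive charged Dirac fields outside a spherically symmetric charged black hole, the direct scattering theory is due to Melnyk \cite{Mel} and Daud\'e \cite{Dau}. Daud\'e and Nicoleau solved the inverse problem first with data at high energies or on an interval of energies \cite{DN1,DN2}, and then at a single nonzero energy for massless uncharged fields \cite{DN3}. Their fixed energy result has a local version \cite{DGN} and an extension to massless charged fields around rotating black holes \cite{DN4}.

The fixed energy problem for massive charged fields in de Sitter-Reissner-Nordstr\"om (dS-RN) black holes was solved by Gobin \cite{Go}. Most of that work is devoted to the behaviour of the Jost functions for large complex angular momentum. Their entries satisfy coupled second order equations with singular coefficients, which are treated as perturbations of Bessel equations by means of Green kernel estimates and a Duhamel iteration. Our purpose is to show that this analysis can be dispensed with.

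\subsection{de Sitter-Reissner-Nordstr\"{o}m black holes}

A dS-RN black hole with mass $M>0$, charge $Q\in\R$ and cosmological constant $\Lambda>0$ has the metric
\[
 F(r)\,dt^2-F(r)^{-1}dr^2-r^2d\omega^2,\qquad F(r)=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda r^2}{3}.
\]
As usual, $F$ is supposed to have three simple positive zeros. The two largest, $r_-<r_+$, are the radii of the event and cosmological horizons, and $F>0$ between them. The Regge-Wheeler variable $x$, given by $dx/dr=1/F(r)$, maps $]r_-,r_+[$ onto $\R$.

\subsection{The scattering matrix and statement of the result}

Consider a Dirac field of mass $m$ and charge $q$. Its component of angular momentum $n\in\N^\star=\{1,2,\dots\}$ is governed by the operator
\begin{equation}\label{H}
 H_n=-i\Gamma^1\partial_x-n\,a(x)\Gamma^2+b(x)\Gamma^0+c(x)
\end{equation}
on $L^2(\R;\C^4)$, where the $\Gamma^j$ are the Dirac matrices (\ref{Gamma}) and
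\begin{equation}\label{pot}
 a=\frac{\sqrt{F(r)}}{r},\qquad b=m\sqrt{F(r)},\qquad c=\frac{qQ}{r}.
\end{equation}
Comparing $H_n$ with $-i\Gamma^1\partial_x+c_\pm$ at $x=\pm\infty$, where $c_\pm=qQ/r_\pm$, one obtains for each energy $\lambda\in\R$ a scattering matrix
\[
 S(\lambda,n)=\begin{pmatrix}T_L(\lambda,n)&R(\lambda,n)\\ L(\lambda,n)&T_R(\lambda,n)\end{pmatrix}.
\]
The $2\times2$ blocks $L$ and $R$ are the reflection coefficients. They are described in Section \ref{direct}. Throughout, a tilde marks the objects attached to a second black hole, probed with the same field.

\begin{theorem}[Gobin \cite{Go}]\label{main}
Fix $m\neq0$, $q\neq0$ and $\lambda\in\R$, and let $\cL\subset\N^\star$ satisfy the M\"untz condition $\sum_{n\in\cL}\frac1n=\infty$. Suppose that two dS-RN black holes, with parameters $(M,Q,\Lambda)$ and $(\tilde M,\tilde Q,\tilde\Lambda)$, satisfy either
\[
 (i)\quad L(\lambda,n)=\tilde L(\lambda,n)\ \text{ for all } n\in\cL,
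 \qquad\text{or}\qquad
 (ii)\quad R(\lambda,n)=\tilde R(\lambda,n)\ \text{ for all } n\in\cL.
\]
Then there is a diffeomorphism $\psi$ of $\R$ such that
\begin{equation}\label{diffeo}
 \frac{c-\lambda}{a}\circ\psi=\frac{\tilde c-\lambda}{\tilde a},\qquad \frac ba\circ\psi=\frac{\tilde b}{\tilde a},
\end{equation}
and moreover $M=\tilde M$, $Q=\tilde Q$ and $\Lambda=\tilde\Lambda$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Our proof of (\ref{diffeo}) uses neither the formulas (\ref{pot}) nor the conditions on $m$ and $q$. It applies to all real continuous potentials such that $a>0$, $a,b\in L^1(\R)$, and $c-c_\pm$ is integrable near $\pm\infty$ for some constants $c_\pm$. The exponential asymptotics used in \cite{Go} are not needed.
\item It is enough that $(i)$ or $(ii)$ hold up to a phase factor independent of $n$, see (\ref{phase}). The constant of integration in $x$ may be chosen freely for each black hole.
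\item If $m\neq0$ and $q=0$, the proof gives $M$, $Q^2$ and $\Lambda$. The sign of $Q$ does not appear in (\ref{H}) in that case.
\end{enumerate}
\end{remark}

\subsection{Overview of the proof}

The general plan is that of \cite{DN3,Go}. The angular momentum is made complex, an idea of Regge \cite{Reg}. The M\"untz condition is exploited as in Ramm \cite{Ram}. The two equations are then compared through the quotient $P$ of their Jost matrices, as in Freiling and Yurko \cite{FY} (see also Bennewitz \cite{Be}). The simplification lies in the way this plan is carried out, in three steps.

First, we restrict (\ref{H}) to an invariant plane. This is the classical splitting of the radial Dirac operator, see \cite[Section 4.6]{Th}. In the Liouville variable $X\in\,]0,A[$ of \cite{DN3} we obtain a $2\times2$ system, which we keep in first order form.

Second, we observe that the only coefficient of this system which is singular at the horizons is skew-Hermitian. It has no effect on the norm of a solution, so Gronwall's inequality gives at once the sharp upper bound on the Jost matrices in the whole complex plane. The same inequality, applied to an indefinite quadratic form away from the horizons, shows that the transmission coefficient is $O(e^{-(A-\varepsilon)|n|})$. This is an invariant cone argument, and the result is an elementary relative of the Krein-de Branges formula for the exponential type of a canonical system (see \cite{LW}).

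Third, we note that the loss of $\varepsilon$ is harmless: an entire function of exponential type which is bounded on $i\R$ and subexponential on $\R$ is already constant. Hence $P$ does not depend on the angular momentum, and an anticommutation relation identifies the potentials. No leading term ever has to be computed.

The uniqueness statement for the $2\times2$ system is of Borg-Marchenko type. Very general results of this type, formulated with spectral measures, follow from de Branges' ordering theorem \cite{EKT}. We do not use them. Apart from the stationary formulas (\ref{LR}) for $L$ and $R$, we rely only on textbook facts about linear differential equations and holomorphic functions.

Section \ref{sec2} contains the reduction to a $2\times2$ system and Section \ref{sec3} the two estimates. The M\"untz condition is used in Section \ref{sec4}, and the proof is completed in Section \ref{sec5}.

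\section{Direct scattering problem and simplification of the framework}\label{sec2}

\subsection{Dirac equation and direct scattering results}\label{direct}

We take the Dirac matrices of \cite{Go},
\begin{equation}\label{Gamma}
 \Gamma^1=\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&0&-1&0\\0&0&0&-1\end{pmatrix},\quad
 \Gamma^2=\begin{pmatrix}0&0&0&1\\0&0&-1&0\\0&-1&0&0\\1&0&0&0\end{pmatrix},\quad
 \Gamma^0=\begin{pmatrix}0&0&-i&0\\0&0&0&i\\i&0&0&0\\0&-i&0&0\end{pmatrix}.
\end{equation}
Since $dx=dr/F$ and the zeros $r_\pm$ are simple, $a$ and $b$ are integrable on $\R$, and $c-c_\pm$ is integrable near $\pm\infty$. The equation $H_n\Psi=\lambda\Psi$ therefore has unique $4\times4$ matrix solutions $F_L$ and $F_R$, the Jost matrices, such that
\[
 F_L=e^{i(\lambda-c_+)x\Gamma^1}(I+o(1))\quad(x\to+\infty),\qquad
 F_R=e^{i(\lambda-c_-)x\Gamma^1}(I+o(1))\quad(x\to-\infty).
\]
Write $F_L=F_RA_L$ and split the constant matrix $A_L$ into $2\times2$ blocks. By \cite[Section 3]{AKM} and \cite[Section 4.2]{DN2}, the block $A_{L1}$ is invertible and
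\begin{equation}\label{LR}
 L(\lambda,n)=A_{L3}A_{L1}^{-1},\qquad R(\lambda,n)=-A_{L1}^{-1}A_{L2},\qquad\text{where }
 A_L=\begin{pmatrix}A_{L1}&A_{L2}\\A_{L3}&A_{L4}\end{pmatrix}.
\end{equation}
These formulas may be taken as the definition of $L$ and $R$. In \cite{DN2,Go} they are written in terms of $\hat A_L=A_Le^{-i\beta\Gamma^1}$, with $\beta=\int_{-\infty}^0(c-c_-)\,dx+\int_0^{\infty}(c-c_+)\,dx$, which accounts for the factor $e^{-2i\beta}$ found there in $R$.

\subsection{Reduction to a system of two equations}

Introduce the Pauli matrices and a $4\times2$ matrix $J$,
\[
 \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
 \sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
 \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
 J=\begin{pmatrix}w_1&0\\0&w_2\end{pmatrix},
\]
where $w_1=(1,1)^T$ and $w_2=(i,-i)^T$. From (\ref{Gamma}) we get $\Gamma^1J=J\sigma_3$, $\Gamma^2J=J\sigma_2$ and $\Gamma^0J=J\sigma_1$. So for $\Psi$ with values in $\C^2$, the equation $H_nJ\Psi=\lambda J\Psi$ reads
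\[
 \partial_x\Psi=\big(na\,\sigma_1+b\,\sigma_2+i(\lambda-c)\sigma_3\big)\Psi .
\]
The Liouville variable $X=g(x)=\int_{-\infty}^xa(s)\,ds$ maps $\R$ onto $]0,A[$, where $A=\int_\R a<\infty$. Define $V$ and $\mu$ on this interval by
\begin{equation}\label{Vmu}
 V\circ g=\frac{\lambda-c}{a},\qquad \mu\circ g=\frac ba .
\end{equation}
Writing a prime for $d/dX$ and replacing $n$ by $z\in\C$, we arrive at
\begin{equation}\label{sys}
 \Psi'=(z\sigma_1+B(X))\Psi,\qquad B=\mu\sigma_2+iV\sigma_3,\qquad 0<X<A.
\end{equation}

From now on, a \emph{system} is any equation (\ref{sys}) with $0<A<\infty$, $V$ and $\mu$ real and continuous on $]0,A[$, and $\mu$ integrable, together with two real primitives $\theta_L$, $\theta_R$ of $V$. Nothing is assumed about $V$ near the endpoints. Recall that $SU(1,1)$ is the group of matrices $\left(\begin{smallmatrix}\xi&\bar\eta\\ \eta&\bar\xi\end{smallmatrix}\right)$ with $|\xi|^2-|\eta|^2=1$.

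\begin{lemma}\label{jost}
A system has unique $2\times2$ matrix solutions $\Phi_L(X,z)$ and $\Phi_R(X,z)$ such that
\begin{equation}\label{norm}
 \Phi_L=e^{i\theta_L\sigma_3}(I+o(1))\quad(X\to A),\qquad \Phi_R=e^{i\theta_R\sigma_3}(I+o(1))\quad(X\to0).
\end{equation}
They are entire in $z$, have determinant $1$, and belong to $SU(1,1)$ when $z$ is real.
\end{lemma}

\begin{proof}
Let $\theta$ be $\theta_L$ or $\theta_R$. The substitution $\Phi=e^{i\theta\sigma_3}Y$ turns (\ref{sys}) into
\[
 Y'=e^{-i\theta\sigma_3}(z\sigma_1+\mu\sigma_2)e^{i\theta\sigma_3}\,Y .
\]
The coefficient has norm at most $|z|+|\mu|$, which is integrable on $]0,A[$. Picard iteration thus gives a unique solution tending to $I$ at the chosen endpoint, and this solution is entire in $z$. Its determinant is $1$ because the coefficient is traceless. For real $z$, the map $\Phi\mapsto\sigma_1\overline\Phi\sigma_1$ preserves (\ref{sys}) and (\ref{norm}). It therefore fixes $\Phi_L$ and $\Phi_R$, which means that they lie in $SU(1,1)$.
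\end{proof}

We define the connection matrix $\cA(z)=(\alpha_{jk}(z))_{j,k=1,2}$ by $\Phi_L=\Phi_R\,\cA$. It is independent of $X$ and has the three properties stated in the lemma. In particular, for the operator norm,
\begin{equation}\label{su11}
 |\alpha_{11}(z)|\geq1\quad\text{and}\quad\|\cA(z)\|\leq|\alpha_{11}(z)|+|\alpha_{21}(z)|\leq2|\alpha_{11}(z)|,\qquad z\in\R.
\end{equation}
Adding real constants $\gamma_L$, $\gamma_R$ to $\theta_L$, $\theta_R$ has the effect
\begin{equation}\label{phase}
 \cA\ \longmapsto\ e^{-i\gamma_R\sigma_3}\,\cA\,e^{i\gamma_L\sigma_3}.
\end{equation}

For a black hole, we choose the primitives for which $\theta_L(g(x))-(\lambda-c_+)x\to0$ as $x\to+\infty$ and $\theta_R(g(x))-(\lambda-c_-)x\to0$ as $x\to-\infty$. Then $F_L(x)J=J\Phi_L(g(x),n)$, because both sides solve $H_n\Psi=\lambda\Psi$ with the same asymptotics, and likewise for $F_R$. Hence $A_LJ=J\cA(n)$. This gives $A_{L1}w_1=\alpha_{11}w_1$, $A_{L3}w_1=\alpha_{21}w_2$ and $A_{L2}w_2=\alpha_{12}w_1$, so that by (\ref{LR})
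\begin{equation}\label{scalar}
 L(\lambda,n)\,w_1=\frac{\alpha_{21}(n)}{\alpha_{11}(n)}\,w_2,\qquad R(\lambda,n)\,w_2=-\frac{\alpha_{12}(n)}{\alpha_{11}(n)}\,w_1 .
\end{equation}
Theorem \ref{main} will follow from the next statement.

\begin{theorem}\label{uniq}
Let $\cL\subset\N^\star$ satisfy the M\"untz condition. Suppose that two systems satisfy either
\[
 (i)\quad\frac{\alpha_{21}}{\alpha_{11}}=\frac{\tilde\alpha_{21}}{\tilde\alpha_{11}}\ \text{ on }\cL,
 \qquad\text{or}\qquad
 (ii)\quad\frac{\alpha_{12}}{\alpha_{11}}=\frac{\tilde\alpha_{12}}{\tilde\alpha_{11}}\ \text{ on }\cL.
\]
Then $A=\tilde A$, $V=\tilde V$ and $\mu=\tilde\mu$.
\end{theorem}

\section{Estimates for large angular momentum}\label{sec3}

Set $C=\exp\int_0^A|\mu|\,dX$. Note that a $2\times2$ matrix of determinant $1$ has the same norm as its inverse.

\begin{lemma}\label{upper}
For all $z\in\C$ and $X\in\,]0,A[$,
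\[
 \|\Phi_R(X,z)\|\leq Ce^{X|\re z|},\qquad \|\Phi_L(X,z)\|\leq Ce^{(A-X)|\re z|},\qquad \|\cA(z)\|\leq C^2e^{A|\re z|}.
\]
\end{lemma}

\begin{proof}
The Hermitian part of $z\sigma_1+B$ is $(\re z)\sigma_1+\mu\sigma_2$. Every vector solution of (\ref{sys}) therefore satisfies
\[
 \big|(|\Psi|^2)'\big|\leq2(|\re z|+|\mu|)\,|\Psi|^2 .
\]
By (\ref{norm}), $\Phi_R$ and $\Phi_L$ are asymptotically unitary at $0$ and at $A$ respectively, so Gronwall's inequality gives the first two bounds. The third follows from $\cA=\Phi_R^{-1}\Phi_L$.
\end{proof}

\begin{lemma}\label{lower}
For each $\varepsilon\in\,]0,A[$ there is $c_\varepsilon>0$ such that $|\alpha_{11}(z)|\geq c_\varepsilon e^{(A-\varepsilon)|z|}$ for all $z\in\R$.
\end{lemma}

\begin{proof}
Put $\delta=\varepsilon/4$ and let $K$ be the maximum of $\|B\|$ on $[\delta,A-\delta]$. Since $|\alpha_{11}|\geq1$, we may assume $|z|>K$. Let $s=\pm1$ be the sign of $z$, let $\Psi$ be the solution with $\Psi(\delta)=(1,s)^T/\sqrt2$, and set $N=s\langle\sigma_1\Psi,\Psi\rangle$. Then $N(\delta)=1$, $N\leq|\Psi|^2$, and on $[\delta,A-\delta]$
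\[
 N'=2|z|\,|\Psi|^2+2s\re\langle\sigma_1B\Psi,\Psi\rangle\geq2(|z|-K)|\Psi|^2\geq2(|z|-K)N .
\]
It follows that $|\Psi(A-\delta)|\geq N(A-\delta)^{1/2}\geq e^{(|z|-K)(A-2\delta)}$. On the other hand,
\[
 \Psi(A-\delta)=\Phi_L(A-\delta,z)\,\cA(z)^{-1}\,\Phi_R(\delta,z)^{-1}\,\Psi(\delta),
\]
so Lemma \ref{upper} and (\ref{su11}) give $|\Psi(A-\delta)|\leq2C^2e^{2\delta|z|}|\alpha_{11}(z)|$. Comparing the two bounds proves the lemma.
\end{proof}

\section{The Complex Angular Momentum method}\label{sec4}

Let $\cE$ be the algebra of entire functions $f$ such that $|f(z)|\leq C_fe^{\tau|\re z|}$ on $\C$ for some $C_f,\tau\geq0$. By Lemma \ref{upper}, it contains the entries of $\Phi_R(X,\cdot)$, of $\cA$, and of their inverses. The following two properties of $\cE$ are classical.

\begin{lemma}\label{entire}
Let $f\in\cE$.
\begin{enumerate}
\item[(a)] If $f$ vanishes on a set $\cL\subset\N^\star$ satisfying the M\"untz condition, then $f=0$.
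\item[(b)] If $e^{-\varepsilon|z|}f(z)$ is bounded on $\R$ for every $\varepsilon>0$, then $f$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the variable $w=\frac{z-1}{z+1}$, the function $e^{-\tau z}f(z)$ is bounded and holomorphic in the unit disc. The zeros of such a function satisfy $\sum(1-|w|)<\infty$ unless it vanishes identically \cite[Theorem 15.23]{Ru}. Here the points of $\cL$ contribute $\sum_{n\in\cL}\frac2{n+1}=\infty$.

(b) We use the Phragm\'en-Lindel\"of principle \cite[Section 1.4]{Bo}: an entire function which is $O(e^{|z|^\rho})$ in a closed sector of opening $\pi/k$, with $0\leq\rho<k$, is bounded there by its supremum on the boundary. The function $e^{-\varepsilon z}f(z)$ is of exponential type and is bounded on $i\R$ and on $[0,\infty[$. It is thus bounded in both quadrants of the half-plane $\re z\geq0$. Applying the principle again in this half-plane gives $|e^{-\varepsilon z}f(z)|\leq C_f$ there. Letting $\varepsilon\to0$ and arguing in the same way for $f(-z)$, we get $|f|\leq C_f$ on $\C$. Liouville's theorem concludes.
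\end{proof}

\begin{coro}\label{same}
Under either assumption of Theorem \ref{uniq}, we have $A=\tilde A$. Moreover, after adding a real constant to $\tilde\theta_L$ or to $\tilde\theta_R$, we have $\cA(z)=\tilde\cA(z)$ for all $z\in\C$.
\end{coro}

\begin{proof}
In case $(i)$ put $D=\tilde\cA^{-1}\cA$, so that $D_{21}=\tilde\alpha_{11}\alpha_{21}-\tilde\alpha_{21}\alpha_{11}$. In case $(ii)$ put $D=\cA\tilde\cA^{-1}$, so that $D_{12}=\alpha_{12}\tilde\alpha_{11}-\alpha_{11}\tilde\alpha_{12}$. In both cases the entries of $D$ are in $\cE$ and one off-diagonal entry vanishes on $\cL$, hence everywhere by Lemma \ref{entire}(a). For real $z$ the matrix $D(z)$ is in $SU(1,1)$, so it is diagonal and unitary. By Lemma \ref{entire}(b), $D$ is a constant $e^{i\gamma\sigma_3}$ with $\gamma\in\R$, which we remove by (\ref{phase}).

Now $\alpha_{11}=\tilde\alpha_{11}$. The lower bound of Lemma \ref{lower} for the first system and the upper bound of Lemma \ref{upper} for the second give $A\leq\tilde A$. By symmetry, $A=\tilde A$.
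\end{proof}

\section{Proof of the main Theorem}\label{sec5}

\subsection{Study of the matrix $P$}

We first prove Theorem \ref{uniq}. By Corollary \ref{same} we may assume that $A=\tilde A$ and $\cA=\tilde\cA$. For $X\in\,]0,A[$ and $z\in\C$ we can then define
\begin{equation}\label{P}
 P(X,z)=\Phi_R\tilde\Phi_R^{-1}=\Phi_L\tilde\Phi_L^{-1}.
\end{equation}

\begin{prop}
The matrix $P(X,z)$ does not depend on $z$.
\end{prop}

\begin{proof}
Fix $X$. The entries of $P(X,\cdot)$ are in $\cE$. Let $u$ be the first column of $\Phi_L$ and $v$ the second column of $\Phi_R$, and define $\tilde u$, $\tilde v$ in the same way. By (\ref{P}), $P\tilde u=u$ and $P\tilde v=v$. Also
\[
 \det(\tilde u\ \tilde v)=\det\left(\tilde\Phi_R\begin{pmatrix}\alpha_{11}&0\\ \alpha_{21}&1\end{pmatrix}\right)=\alpha_{11}.
\]
Cramer's rule therefore gives
\[
 \alpha_{11}P=(u\ v)\begin{pmatrix}\tilde v_2&-\tilde v_1\\-\tilde u_2&\tilde u_1\end{pmatrix}.
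\]
Each product on the right contains one factor from each end of the interval. Hence, by Lemma \ref{upper},
\[
 |\alpha_{11}(z)|\,\|P(X,z)\|\leq|u|\,|\tilde v|+|v|\,|\tilde u|\leq2C\tilde Ce^{A|\re z|}.
\]
With Lemma \ref{lower}, this shows that $\|P(X,z)\|\leq2C\tilde Cc_\varepsilon^{-1}e^{\varepsilon|z|}$ for real $z$ and every $\varepsilon\in\,]0,A[$. Lemma \ref{entire}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
By (\ref{sys}) and (\ref{P}), $P'=(z\sigma_1+B)P-P(z\sigma_1+\tilde B)$ for every $z$. As $P$ is independent of $z$, this splits into
\begin{equation}\label{split}
 \sigma_1P=P\sigma_1,\qquad P'=BP-P\tilde B .
\end{equation}
The first identity shows that $P'$ commutes with $\sigma_1$. Since $B$ and $\tilde B$ anticommute with $\sigma_1$, the second shows that $P'$ also anticommutes with $\sigma_1$. Thus $P'=0$ and $P$ is a constant matrix.

By (\ref{norm}), $P=e^{i\theta_R\sigma_3}(I+o(1))e^{-i\tilde\theta_R\sigma_3}$ as $X\to0$, so the off-diagonal entries of $P$ vanish. A diagonal matrix commuting with $\sigma_1$ is scalar, and $\det P=1$, so $P=\pm I$. Now (\ref{split}) gives $B=\tilde B$, that is, $V=\tilde V$ and $\mu=\tilde\mu$.
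\end{proof}

\subsection{Proof of Theorem \ref{main} under either assumption}

By (\ref{scalar}), each assumption of Theorem \ref{main} implies the corresponding assumption of Theorem \ref{uniq}. Hence $A=\tilde A$, $V=\tilde V$ and $\mu=\tilde\mu$. In view of (\ref{Vmu}), this is (\ref{diffeo}) with $\psi=g^{-1}\circ\tilde g$.

To recover the parameters, regard $r$ and $\tilde r$ as functions of $X\in\,]0,A[$. By (\ref{pot}),
\[
 \mu=mr,\qquad r'=\frac{F(r)}{a}=r\sqrt{F(r)},\qquad V=\frac{\lambda r-qQ}{\sqrt{F(r)}},
\]
and the same formulas hold for the second black hole. Since $m\neq0$, the first gives $r=\tilde r$. The second then gives $F=\tilde F$ on $]r_-,r_+[$, whence $M=\tilde M$, $Q^2=\tilde Q^2$ and $\Lambda=\tilde\Lambda$. The third gives $qQ=q\tilde Q$, and so $Q=\tilde Q$ because $q\neq0$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{AKM} T. Aktosun, M. Klaus, C. van der Mee, \emph{Direct and inverse scattering for selfadjoint Hamiltonian systems on the line}, Integral Equations Operator Theory 38 (2000), 129--171.

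\bibitem{Be} C. Bennewitz, \emph{A proof of the local Borg-Marchenko theorem}, Comm. Math. Phys. 218 (2001), 131--132.

\bibitem{Bo} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem{Dau} T. Daud\'e, \emph{Time-dependent scattering theory for charged Dirac fields on a Reissner-Nordstr\"om black hole}, J. Math. Phys. 51 (2010), 102504.

\bibitem{DGN} T. Daud\'e, D. Gobin, F. Nicoleau, \emph{Local inverse scattering at fixed energy in spherically symmetric asymptotically hyperbolic manifolds}, arXiv:1310.0733.

\bibitem{DN1} T. Daud\'e, F. Nicoleau, \emph{Recovering the mass and the charge of a Reissner-Nordstr\"om black hole by an inverse scattering experiment}, Inverse Problems 24 (2008), arXiv:0711.1228.

\bibitem{DN2} T. Daud\'e, F. Nicoleau, \emph{Inverse scattering in de Sitter-Reissner-Nordstr\"om black hole spacetimes}, Rev. Math. Phys. 22 (2010), arXiv:0904.2064.

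\bibitem{DN3} T. Daud\'e, F. Nicoleau, \emph{Inverse scattering at fixed energy in de Sitter-Reissner-Nordstr\"om black holes}, Ann. Henri Poincar\'e 12 (2011), arXiv:1004.1466.

\bibitem{DN4} T. Daud\'e, F. Nicoleau, \emph{Direct and inverse scattering at fixed energy for massless charged Dirac fields by Kerr-Newman-de Sitter black holes}, arXiv:1307.2842.

\bibitem{EKT} J. Eckhardt, A. Kostenko, G. Teschl, \emph{Inverse uniqueness results for one-dimensional weighted Dirac operators}, in Spectral Theory and Differential Equations, Amer. Math. Soc., 2014, 117--133, arXiv:1305.3100.

\bibitem{FY} G. Freiling, V. Yurko, \emph{Inverse problems for differential operators with singular boundary conditions}, Math. Nachr. 278 (2005), 1561--1578.

\bibitem{Go} D. Gobin, \emph{Inverse scattering at fixed energy for massive charged Dirac fields in de Sitter-Reissner-Nordstr\"om black holes}, arXiv:1412.0844.

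\bibitem{LW} M. Langer, H. Woracek, \emph{The exponential type of the fundamental solution of an indefinite Hamiltonian system}, Complex Anal. Oper. Theory 7 (2013), 285--312.

\bibitem{Mel} F. Melnyk, \emph{The Hawking effect for spin $1/2$ fields}, Comm. Math. Phys. 244 (2004), 483--525.

\bibitem{Ram} A. G. Ramm, \emph{An inverse scattering problem with part of the fixed-energy phase shifts}, Comm. Math. Phys. 207 (1999), 231--247.

\bibitem{Reg} T. Regge, \emph{Introduction to complex orbital momenta}, Nuovo Cimento 14 (1959), 951--976.

\bibitem{Ru} W. Rudin, \emph{Real and Complex Analysis}, third edition, McGraw-Hill, 1987.

\bibitem{Th} B. Thaller, \emph{The Dirac Equation}, Springer, 1992.

\end{thebibliography}

\end{document}
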